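\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\CC{\mathcal{C}}
\def\GG{\mathcal{G}}
\def\LL{\mathcal{L}}
\def\al{\alpha}
\def\bb{\beta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\ka{\kappa}
\def\ff{\infty}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}
\def\Proof{\noindent{\bf Proof }\ }
\def\qed{\hfill$\square$\bigskip}

\begin{document}

\title{Hyperbolic polynomials in four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hyperbolic polynomial is a generalization of the determinant of a definite pencil of symmetric matrices, and of the symbol of the wave operator. Its sufficiently large negative powers were recently shown to be Laplace transforms of positive measures. The bound obtained for polynomials in four variables is an exponent of $65536$.

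We find the exact range of exponents that work for all hyperbolic polynomials in three or four variables. It is $[1/2,\ff)$ for three variables and $[1,\ff)$ for four. In particular, the forward fundamental solution of every homogeneous hyperbolic operator in three space dimensions is a positive measure. This is false in any higher dimension.
\end{abstract}

\section{Introduction}\label{sec-1}

A real homogeneous polynomial $p$ on $\R^n$, of degree $d\ge1$, is hyperbolic with respect to $e\in\R^n$ if $p(e)=1$ and
\begin{equation}\label{1.1}
p(te+x)=\prod_{j=1}^d\big(t+\la_j(x)\big),\qquad x\in\R^n,
\end{equation}
with all the $\la_j(x)$ real. The set $\CC$ on which all the $\la_j$ are positive is an open convex cone. We call $\bb>0$ admissible for $p$ if there is a positive measure $\mu_\bb$ such that
\begin{equation}\label{1.2}
\frac1{p(x)^{\bb}}=\int e^{-\langle x,y\rangle}\,\mu_\bb(dy),\qquad x\in\CC.
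\end{equation}
The measure is then carried by the dual cone $\CC^*$, since $p(tx)^{-\bb}\to0$ as $t\to\ff$. Admissibility is equivalent to the complete monotonicity of $p^{-\bb}$ on $\CC$; see \cite[Section 2]{SS}. Hence a positive limit of admissible exponents is admissible.

The exponent $\bb=1$ has a special meaning. The operator $p(\partial)$ has a unique fundamental solution supported in $\CC^*$, the forward fundamental solution, and its Laplace transform is $1/p$; see \cite{ABG}. So $1$ is admissible exactly when this distribution is a positive measure. For the wave operator in three space dimensions positivity is visible in Kirchhoff's formula. Is the same true of every hyperbolic operator in three space dimensions? More generally, let $\GG_n$ be the set of exponents that are admissible for all hyperbolic polynomials on $\R^n$. What is $\GG_n$?

When $n\le2$ the polynomial is a product of linear forms and $\GG_n=(0,\ff)$. For larger $n$ two classes of polynomials are well understood. The first is covered by the following result of Scott and Sokal, which rests on work of M.~Riesz.

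\begin{proposition}[{\cite[Theorem 1.9]{SS}}]\label{prop-1.1}
Let $p$ be a quadratic form with one positive and $k\ge1$ negative squares. Then $\bb>0$ is admissible for $p$ if and only if $\bb\ge(k-1)/2$.
\end{proposition}

The second class consists of the determinants $p(x)=|L(x)|$, where $L(x)$ is a $d\times d$ matrix that is linear in $x$ and $L(e)=I$. If $L$ is real symmetric, Gaussian integration shows that all multiples of $1/2$ are admissible, and the Wishart distribution gives all $\bb\ge(d-1)/2$. If $L$ is Hermitian, all integers are admissible; see \cite[Theorem 1.3]{SS}. In three variables this class contains everything.

\begin{proposition}[\cite{HV,LPR}]\label{prop-1.2}
Every hyperbolic polynomial on $\R^3$ has the form $|L(x)|$, with $L$ real symmetric and $L(e)=I$.
\end{proposition}

Thus $\GG_3$ contains the multiples of $1/2$. This argument says nothing about the exponents between them when the degree is large. In four variables it fails altogether. For example, the specialized V\'amos polynomial
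\begin{equation}\label{1.3}
x_1^2x_2^2+4(x_1+x_2+x_3+x_4)(x_1x_2x_3+x_1x_2x_4+x_1x_3x_4+x_2x_3x_4)
\end{equation}
is hyperbolic, and no power of it is the determinant of a definite symmetric pencil; see \cite{Br,Ku}.

Scott and Sokal asked whether each such polynomial has at least one admissible exponent. This was conjectured in \cite{MSUZ}, studied in \cite{KMS}, and proved recently by Wei \cite{Wei}, with a bound that does not depend on the degree. Together with Proposition \ref{prop-1.1}, Wei's theorem gives
\begin{equation}\label{1.4}
[4096\,n^2,\ff)\subset\GG_n\subset[(n-2)/2,\ff),\qquad n\ge3.
\end{equation}
Our main result closes this gap for $n=3$ and $n=4$.

\begin{theorem}\label{theo-1.1}
Let $n=3$ or $4$. Every $\bb\ge(n-2)/2$ is admissible for every hyperbolic polynomial on $\R^n$. Consequently
\[
\GG_3=[1/2,\ff)\qquad\mbox{and}\qquad\GG_4=[1,\ff).
\]
\end{theorem}

We do not determine $\GG_n$ for $n\ge5$; see Remark \ref{rem-8.1}. However, the question about fundamental solutions is now answered in all dimensions.

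\begin{corollary}\label{cor-1.1}
The forward fundamental solution of $p(\partial)$ is a positive measure for every hyperbolic polynomial $p$ on $\R^n$ if and only if $n\le4$.
\end{corollary}

In particular the reciprocal of (\ref{1.3}) is completely monotone.

\medskip
The next application concerns Taylor coefficients. A polynomial has the half-plane property if it does not vanish when all its variables have positive real part.

\begin{corollary}\label{cor-1.2}
Let $p$ be a real homogeneous polynomial in four variables with the half-plane property, and let $c\in(0,\ff)^4$ satisfy $p(c)>0$. For every $\bb\ge1$ all the Taylor coefficients of $x\mapsto p(c-x)^{-\bb}$ at $0$ are non-negative.
\end{corollary}

The case $p=\sum_{i<j}x_ix_j$ is the problem of Lewy and Askey, which was solved in \cite[Corollary 1.6]{SS}. Corollary \ref{cor-1.2} shows that neither the symmetry nor the degree of that polynomial matters.

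\medskip
There is also a probabilistic application. A real polynomial $P$ on $\R^m$ is a real zero polynomial if $P(0)=1$ and $t\mapsto P(tx)$ has only real zeros for each $x\in\R^m$.

\begin{corollary}\label{cor-1.3}
Let $P$ be a real zero polynomial on $\R^3$ that is positive on $\R^3_+$. For every $\bb\ge1$ there is an $\R^3_+$ valued random variable $\theta$ with
\begin{equation}\label{1.5}
E\,e^{-\langle\al,\theta\rangle}=P(\al)^{-\bb},\qquad\al\in\R^3_+.
\end{equation}
\end{corollary}

One can take $P(\al)=|I+\al_1A_1+\al_2A_2+\al_3A_3|$, where the $A_i$ are positive semi-definite Hermitian matrices of any size. When the $A_i$ have rank one, $\theta$ is a permanental vector in the sense of \cite{KM}. For real matrices of higher rank, Royen's theorem \cite{Ro} gives (\ref{1.5}) at non-integer $2\bb$ only above a bound that grows with the ranks.

\medskip
All these results come from one inequality.

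\begin{theorem}\label{theo-1.2}
Let $m=2$ or $3$, and let $P$ be a real zero polynomial on $\R^m$. For all $\bb\ge(m-1)/2$ and $\ep>0$,
\begin{equation}\label{1.6}
\int_{\R^m}e^{-\ep|\xi|^2}P(i\xi)^{-\bb}\,d\xi\ge0.
\end{equation}
\end{theorem}

Our approach resembles the way Kogan and Marcus \cite[Sections 2--5]{KM} decide which $3\times3$ matrices are kernels of permanental vectors. They note that exponential tilts and diagonal scalings do not affect the property of being a Laplace transform. They spend this freedom on reaching a degenerate position, a double eigenvalue. In that position the sign is decided by whether a pair of eigenvalues is real or complex, and this in turn by whether the matrix is symmetric.

Kogan and Marcus use the idea to show that certain functions are not Laplace transforms. Our argument runs in the opposite direction, with a whole sphere of tilts in place of a single one. We write (\ref{1.6}) as an average of integrals over lines, one in each direction $\om$, and give each line its own tilt $c(\om)$. When $m=3$ the Jacobian is the characteristic polynomial of a $2\times2$ matrix $B$ formed from the derivative of $c$. We choose $c$ so that $B$ is symmetric with trace zero, and so that each tilted one-dimensional density is evaluated at or near its mode. The eigenvalues of $B$ are then a real pair $\pm s$, and every line makes a positive contribution.

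Several ingredients are classical. The reduction of a fundamental solution to an integral over a deformable cycle goes back to Herglotz and Petrovsky; see \cite{ABG}. When $m=2$ the curve $c$ is a hedgehog in the sense of \cite{LLR}, and the count of its winding number in Section \ref{sec-6} is the index formula of \cite{MM}. Confining $c$ to a convex set by averaging is the principle behind the invariant sets of \cite{We}. Dirichlet averages of the $\la_j$, which appear in Section \ref{sec-7}, are also used in \cite{Wei}.

\medskip
Section \ref{sec-2} collects the facts we need about real zero polynomials and sums of gamma random variables. In Section \ref{sec-3} we construct the map $c$. In Section \ref{sec-4} we find a suitable point on each line. The cases $m=3$ and $m=2$ of Theorem \ref{theo-1.2} are proved in Sections \ref{sec-5} and \ref{sec-6}. Theorem \ref{theo-1.1} is proved in Section \ref{sec-7} and the corollaries in Section \ref{sec-8}.

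\section{Preliminaries}\label{sec-2}

Let $P$ be a real zero polynomial on $\R^m$, and let $K$ be the component of $\{P>0\}$ that contains $0$. The homogenization of $P$ is hyperbolic with respect to $(1,0)$. G\aa rding \cite{Ga} shows that the cone of a hyperbolic polynomial is convex, that it is a component of $\{p\ne0\}$, and that $p$ is hyperbolic, after normalization, with respect to each of its points. Therefore $K$ is convex, and for $x\in K$ and $v\in\R^m$,
\begin{equation}\label{2.1}
P(x+zv)=P(x)\prod_j(1+\la_jz),\qquad z\in\mathbb C,
\end{equation}
with real $\la_j$ that depend on $x$ and $v$. It follows that
\begin{equation}\label{2.2}
|P(x+i\xi)|\ge P(x),\qquad x\in K,\ \xi\in\R^m,
\end{equation}
and that $-\log P$ is convex on $K$. By (\ref{2.2}), $P^{-\bb}$ extends holomorphically from $K$ to the tube $K+i\R^m$. Its value at $x+irv$ is $P(x)^{-\bb}\prod_j(1+i\la_jr)^{-\bb}$, with principal branches.

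We say that $P$ is regular if $K$ is bounded and $\nabla P\ne0$ on $\partial K$.

\begin{lemma}\label{lem-2.1}
Every real zero polynomial is a limit of regular real zero polynomials of bounded degree.
\end{lemma}

\Proof Let $\eta>0$ and let $p_1$ be the homogenization of the real zero polynomial $P(x)(1-\eta^2|x|^2)$. For each unit vector $\om$, one of the numbers $\la_j(0,\om)$ associated with $p_1$ by (\ref{1.1}) equals $-\eta$.

By Nuij's theorem \cite{Nu}, $p_1$ is a limit of hyperbolic polynomials $p_2$ of the same degree for which the $\la_j(x)$ are distinct whenever $x$ is not a multiple of $(1,0)$. Put $P_2=p_2(1,\cdot)$. When $p_2$ is close to $p_1$, continuity of roots gives $\min_j\la_j(0,\om)\le-\eta/2$ for all $\om$. Hence the set $K$ of $P_2$ lies in the ball of radius $2/\eta$.

If $P_2(x)=0$, then $1$ is a simple zero of $p_2(\cdot,x)$. Euler's identity then gives $\langle x,\nabla P_2(x)\rangle\ne0$. So $P_2$ is regular. Now let $\eta\to0$.\qed

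\begin{lemma}\label{lem-2.2}
Let $P$ be regular, $x\in\partial K$, and $\ell=x+\R\om$ with $|\om|=1$.
\begin{itemize}
\item[(i)] If $x+t\om\in K$ for some $t>0$, then $\langle\nabla P(x),\om\rangle>0$.
\item[(ii)] If $\ell$ does not meet $K$, then $\ell\cap\overline K=\{x\}$, and $t\mapsto P(x+t\om)$ has a zero of order exactly two at $0$.
\end{itemize}
\end{lemma}

\Proof For $w\in K$, $P$ is positive on the open segment from $x$ to $w$. So $\langle\nabla P(x),w-x\rangle\ge0$. The inequality is strict because $K$ is open and $\nabla P(x)\ne0$. This gives (i).

By the implicit function theorem each point of $\partial K$ has a neighborhood in which $\{P>0\}$ is connected. In that neighborhood $\{P>0\}$ coincides with $K$ and $\{P=0\}$ with $\partial K$. If $P$ vanished identically on $\ell$, the set $\ell\cap\partial K$ would be open and closed in $\ell$. This is impossible because $K$ is bounded.

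Suppose that $\ell$ misses $K$. Then $\ell\cap\overline K$ is an interval of zeros of $P$, so it equals $\{x\}$. Let $j$ be the order of the zero. Since $\ell$ does not enter $\{P>0\}$ near $x$, we have $j\ge2$. For $0<s<1$ the polynomial
\[
z\mapsto s^{-1}P\big((1-s)x+s^{1/j}z\om\big)
\]
has only real zeros, by (\ref{2.1}). As $s\to0$ it converges to $a+bz^j$, where $a=-\langle\nabla P(x),x\rangle>0$ and $b\ne0$. By Hurwitz's theorem the limit has only real zeros. Hence $j\le2$.\qed

Let $\LL$ be the class of functions on $\R$ of the form
\begin{equation}\label{2.3}
H(r)=a\,e^{ibr-\ep r^2}\prod_{j=1}^k(1+i\la_jr)^{-\bb_j},
\end{equation}
where $a,\ep,\bb_j>0$ and $b,\la_j\in\R$. For $H\in\LL$ put
\begin{equation}\label{2.4}
g(t)=\frac1{2\pi}\int e^{irt}H(r)\,dr.
\end{equation}
Then $g/a$ is the density of $\sum_j\la_j\gamma_j-b+Z$, where $\gamma_j$ is a gamma random variable of shape $\bb_j$, $Z$ is centered normal with variance $2\ep$, and all are independent. In particular $g$ is smooth, strictly positive, and tends to $0$ at $\pm\ff$.

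\begin{lemma}\label{lem-2.3}
There is a point $t_0$ such that $g'>0$ on $(-\ff,t_0)$, $g'<0$ on $(t_0,\ff)$, and $g''(t_0)<0$.
\end{lemma}

\Proof Write $g=g_1*\phi$, where $g_1$ is defined like $g$ with $\ep/2$ in place of $\ep$, and $\phi$ is the centered normal density of variance $\ep$. Gamma and normal laws are self-decomposable, and this property is preserved by affine maps and independent sums. Yamazato \cite{Ya} proves that every self-decomposable law is unimodal. So there is a $t_1$ with $(s-t_1)g_1'(s)\le0$ for all $s$. We have
\[
\frac{g'(t)}{\phi(t-t_1)}=\int g_1'(s)\exp\Big(\frac{(s-t_1)(2t-s-t_1)}{2\ep}\Big)\,ds.
\]
The derivative of the right-hand side in $t$ is strictly negative. Since $g$ has a maximum, $g'$ has a zero, and the assertions follow.\qed

\section{Families of lines}\label{sec-3}

Let $m=2$ or $3$, and let $S$ be the unit sphere in $\R^m$. A $C^1$ map $c:S\to\R^m$ defines a family of lines
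\[
\ell_\om=c(\om)+\R\om,\qquad\om\in S.
\]
Let $B(\om)$ be the linear map of the tangent space $\om^\perp$ that sends $v$ to the orthogonal projection of $dc_\om(v)$ on $\om^\perp$. When $m=2$ it is a scalar.

The next lemma is the main step in the proof of Theorem \ref{theo-1.2}. It says that $B$ can be made symmetric with trace zero, while $c(\om)$ stays close to a point of $\ell_\om$ that is prescribed in advance for every line.

\begin{lemma}\label{lem-3.1}
Let $K_0\subset\R^m$ be compact, convex and not empty. Let $\pi$ be a continuous map that assigns to each line $\ell$ meeting $K_0$ a point of $\ell\cap K_0$. For every $\eta>0$ there is a $C^1$ map $c:S\to K_0$, with $c(-\om)=c(\om)$, such that for all $\om\in S$
\begin{itemize}
\item[(i)] $B(\om)$ is symmetric and $\tr B(\om)=0$;
\item[(ii)] $|c(\om)-\pi(\ell_\om)|<\eta$.
\end{itemize}
\end{lemma}

\Proof When $m=2$ write $\om=(\cos\theta,\sin\theta)$ and let $A=-d/d\theta$. When $m=3$ let $A=\Delta$, the Laplace--Beltrami operator of $S$. In both cases $A$ acts on each Cartesian component of a map $S\to\R^m$. For $N>0$ put
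\[
R_N=(I-A/N)^{-1}=\int_0^\ff e^{-u}e^{uA/N}\,du.
\]
This operator averages with respect to a probability kernel, and it commutes with $\om\mapsto-\om$. It maps $C(S)$ boundedly into $C^1(S)$, and so it is compact on $C(S)$. As $N\to\ff$, $R_N\to I$ uniformly on compact subsets of $C(S)$.

Let $X$ be the closed convex set of even continuous maps $S\to K_0$. For $c\in X$ put $f_c(\om)=\pi(\ell_\om)$. Then $f_c\in X$, and $R_Nf_c\in X$ because $K_0$ is convex. By Schauder's theorem there is a $c\in X$ with $c=R_Nf_c$. It is of class $C^1$, and
\begin{equation}\label{3.1}
Ac=N(c-f_c).
\end{equation}
Both $c(\om)$ and $f_c(\om)$ lie on $\ell_\om$. Hence $Ac(\om)$ is a multiple of $\om$. Write
\[
c(\om)=V(\om)+t(\om)\om,\qquad V(\om)\perp\om.
\]
The function $t$ is odd, and it is bounded by a constant that depends only on $K_0$.

We prove (i). When $m=2$, (\ref{3.1}) says that $dc/d\theta$ is parallel to $\om$. This means that $B=0$.

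When $m=3$ we use the following identities for smooth functions $\varphi$ on $S$, in which $\nabla$ is the tangential gradient:
\begin{equation}\label{3.2}
\Delta(\nabla\varphi)=\nabla\Delta\varphi-2(\Delta\varphi)\,\om,\qquad
\Delta(\om\times\nabla\varphi)=\om\times\nabla\Delta\varphi.
\end{equation}
The second holds because infinitesimal rotations commute with $\Delta$. It suffices to check the first when $\varphi$ is the restriction of a harmonic polynomial that is homogeneous of degree $k$. Let $G$ be the Euclidean gradient of this polynomial and put $U=(2k+1)\varphi\,\om-G$. On $S$ the components of $G$ and $U$ are spherical harmonics of degrees $k-1$ and $k+1$, and $(2k+1)\nabla\varphi=(k+1)G-kU$. Both sides of the first identity are therefore equal to
\[
-\frac{k(k+1)}{2k+1}\big((k-1)G-(k+2)U\big).
\]

The distribution $\Delta c$ is a continuous normal field, so it is orthogonal to the tangent fields $\nabla\varphi$ and $\om\times\nabla\varphi$. Put $\psi=\Delta\varphi$, which can be any smooth function with mean zero. By (\ref{3.2}),
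\[
\int_S\big(\langle V,\nabla\psi\rangle-2t\psi\big)\,d\om=0,\qquad
\int_S\langle V,\om\times\nabla\psi\rangle\,d\om=0.
\]
The second equation says that $V$ is curl free. The first says that $\operatorname{div}V+2t$ is constant, and the constant is $0$ because $t$ is odd. Thus
\begin{equation}\label{3.3}
V=\nabla h,\qquad\Delta h=-2t
\end{equation}
for some $h\in C^2(S)$. Therefore $B=\nabla^2h+tI$ is symmetric and has trace zero.

We now prove (ii). The maps $V$ are equicontinuous, uniformly in $N$. When $m=2$ this holds because $\frac d{d\theta}\langle c,\om^\perp\rangle=-t$, where $\om^\perp=d\om/d\theta$. When $m=3$ it follows from (\ref{3.3}) and the elliptic estimate $\|\nabla h\|_{C^{1/2}}\le C\|\Delta h\|_\ff$.

Now $f_c(\om)=\pi(V(\om)+\R\om)$, and $\pi$ is uniformly continuous on the compact set of lines that meet $K_0$. So the maps $f_c$ lie in a compact subset of $C(S,\R^m)$ that does not depend on $N$. Hence $c-f_c=R_Nf_c-f_c$ tends to $0$ uniformly as $N\to\ff$.\qed

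\section{Choosing a point on each line}\label{sec-4}

In this section and the next two, $m=2$ or $3$, $\nu=(m-1)/2$, and $P$ is a regular real zero polynomial on $\R^m$. Fix $\bb\ge\nu$, $\ep>0$ and $0<\rho<1$, and put
\begin{equation}\label{4.1}
F(z)=P(z)^{-\nu}P(\rho z)^{-(\bb-\nu)}\exp\Big(\ep\sum_{j=1}^mz_j^2\Big),\qquad z\in K+i\R^m.
\end{equation}
Since $\rho\overline K\subset K$, only the first factor is singular on $\partial K$. By (\ref{2.2}),
\begin{equation}\label{4.2}
|F(x+i\xi)|\le F(x)e^{-\ep|\xi|^2}.
\end{equation}
To prove Theorem \ref{theo-1.2} it is enough to show that
\begin{equation}\label{4.3}
J:=\int_{\R^m}F(i\xi)\,d\xi>0.
\end{equation}
Indeed, we can then let $\rho\to1$, and afterwards remove the assumption of regularity by Lemma \ref{lem-2.1}. In both steps the integrands converge pointwise and are bounded by $e^{-\ep|\xi|^2}$.

For $x\in K$ and $\om\in S$, the function $r\mapsto F(x+ir\om)$ belongs to $\LL$, by (\ref{2.1}). Moving $x$ along the line $x+\R\om$ tilts the corresponding density (\ref{2.4}) exponentially. Define
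\begin{equation}\label{4.4}
\ka(\om,x)=\int_\R|r|^{m-1}F(x+ir\om)\,dr.
\end{equation}
This is real, continuous on $S\times K$, and even in $\om$. For a line $\ell=x+\R\om$ with $x\in K$, define
\begin{equation}\label{4.5}
\si(\ell)=\frac{\int(x+ir\om)F(x+ir\om)\,dr}{\int F(x+ir\om)\,dr}\ \in\ \ell.
\end{equation}
The denominator is $2\pi g(0)>0$. By Cauchy's theorem $\si(\ell)$ does not depend on the choice of $x\in\ell\cap K$, nor on the sign of $\om$. It depends continuously on $\ell$.

\begin{lemma}\label{lem-4.1}
If $\si(\ell)\in K$, then $\ka(\om,\si(\ell))>0$. When $m=3$, $\si(\ell)\in K$ for every line $\ell$ that meets $K$.
\end{lemma}

\Proof Take $x=\si(\ell)$ in (\ref{4.5}). Then $g'(0)=0$, so $t_0=0$ in Lemma \ref{lem-2.3}. When $m=3$, $\ka=-2\pi g''(0)>0$. When $m=2$ the identity $\pi|r|=\int(1-\cos rt)t^{-2}\,dt$ gives
\[
\ka=\int_\R\frac{2g(0)-g(t)-g(-t)}{t^2}\,dt>0.
\]

Let $m=3$, so that $\nu=1$. Let $x\in\ell\cap K$ and write $\ell\cap K=x+(-a,b)\om$. The polynomial $P(x+z\om)$ has the factors $a+z$ and $b-z$. Therefore
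\[
(a+ir)F(x+ir\om)\qquad\mbox{and}\qquad(b-ir)F(x+ir\om)
\]
belong to $\LL$, and so they have positive integrals. This says that $\si(\ell)\in x+(-a,b)\om$.\qed

Lemma \ref{lem-3.1} requires a compact set, and $\si(\ell)$ need not stay in one. For $M>1$ put
\[
K_M=\{x\in K:F(x)\le M\}.
\]
The function $\log F$ is strictly convex on $K$ and tends to $\ff$ at $\partial K$. So $K_M$ is a compact strictly convex set with $0$ in its interior. For a line $\ell$ that meets $K_M$, let $\pi_M(\ell)$ be the point of the segment $\ell\cap K_M$ nearest to $\si(\ell)$. Such a line either meets the interior of $K_M$ or touches $K_M$ in a single point. Hence the segment depends continuously on $\ell$, and $\pi_M$ is continuous.

\begin{lemma}\label{lem-4.2}
If $M$ is large enough, then $\ka(\om,\pi_M(\ell))>0$ for every line $\ell$, with direction $\om$, that meets $K_M$.
\end{lemma}

\Proof Suppose not. Then there are $M_k\to\ff$ and lines $\ell_k$, with directions $\om_k$, such that the points $x_k=\pi_{M_k}(\ell_k)$ satisfy
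\begin{equation}\label{4.6}
\ka(\om_k,x_k)\le0.
\end{equation}
By Lemma \ref{lem-4.1}, $x_k\ne\si(\ell_k)$. So $x_k$ is an endpoint of $\ell_k\cap K_{M_k}$, and $F(x_k)=M_k$. Choose the sign of $\om_k$ so that
\begin{equation}\label{4.7}
\si(\ell_k)\in x_k+(-\ff,0)\om_k,\qquad\ell_k\cap K_{M_k}\subset x_k+[0,\ff)\om_k.
\end{equation}
Passing to a subsequence we may assume that $x_k\to x\in\partial K$ and $\om_k\to\om$. Let $\ell=x+\R\om$, and let $j$ be the order of the zero of $P(x+t\om)$ at $t=0$. By Lemma \ref{lem-2.2}, $j=1$ if $\ell$ meets $K$ and $j=2$ otherwise.

Factor $P(x_k+z\om_k)$ as in (\ref{2.1}), with numbers $\la_{k,l}$. Exactly $j$ of its zeros tend to $0$. Label the $\la_{k,l}$ so that these correspond to $l\le j$. The others are bounded, and we may assume that they converge. Since $P(x_k+z\om_k)$ converges to a non-zero polynomial, $P(x_k)\prod_{l\le j}|\la_{k,l}|$ has a finite positive limit. It follows that
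\begin{equation}\label{4.8}
F(x_k+ir\om_k)=H_k(r)\prod_{l\le j}\big(|\la_{k,l}|^{-1}+ir\sgn\la_{k,l}\big)^{-\nu},
\end{equation}
where $|H_k(r)|\le Ce^{-\ep r^2}$ and $H_k$ converges pointwise to a function $H\in\LL$. The product in (\ref{4.8}) is at most $|r|^{-j\nu}$ in modulus, and $j\nu\le m-1$. So we can use dominated convergence in (\ref{4.4}).

\medskip
Suppose first that $\ell$ misses $K$. By Lemma \ref{lem-2.2} the chords $\ell_k\cap K$ shrink to $x$. Their endpoints are therefore the two zeros that tend to $0$, and $\la_{k,1}$ and $\la_{k,2}$ have opposite signs. The product in (\ref{4.8}) converges to $|r|^{-2\nu}=|r|^{1-m}$. Hence
\[
\ka(\om_k,x_k)\to\int H(r)\,dr>0,
\]
which contradicts (\ref{4.6}).

\medskip
Now suppose that $\ell$ meets $K$. If $x+t\om\in K$, then $x_k+t\om_k\in K_{M_k}$ for large $k$. So $t>0$, by (\ref{4.7}). On the other hand $\si(\ell)=\lim\si(\ell_k)$ lies in $x+(-\ff,0]\om$. Thus $\si(\ell)\notin K$. When $m=3$ this contradicts Lemma \ref{lem-4.1}.

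There remains the case $m=2$, in which $\nu=1/2$. By Lemma \ref{lem-2.2} (i) the zero of $P(x_k+z\om_k)$ that tends to $0$ is negative for large $k$. So the product in (\ref{4.8}) converges to $(ir)^{-1/2}$. By (\ref{4.5}) and (\ref{4.7}), $\int irF(x_k+ir\om_k)\,dr<0$. Passing to the limit here and in (\ref{4.6}) we get
\begin{equation}\label{4.9}
\int(ir)^{1/2}H(r)\,dr\le0\qquad\mbox{and}\qquad\int(-ir)^{1/2}H(r)\,dr\le0.
\end{equation}
Let $g$ correspond to $H$ as in (\ref{2.4}). Since $2\sqrt{\pi}\,w^{1/2}=\int_0^\ff(1-e^{-wt})t^{-3/2}\,dt$ when $\operatorname{Re}w\ge0$, we have
\[
\int(\pm ir)^{1/2}H(r)\,dr=\sqrt\pi\int_0^\ff\frac{g(0)-g(\mp t)}{t^{3/2}}\,dt.
\]
By Lemma \ref{lem-2.3} this is positive with the upper sign if $t_0\ge0$, and with the lower sign if $t_0\le0$. Either way (\ref{4.9}) fails.\qed

We combine this with Section \ref{sec-3}.

\begin{lemma}\label{lem-4.3}
There is an even $C^1$ map $c:S\to K$ such that, for all $\om\in S$, $B(\om)$ is symmetric, $\tr B(\om)=0$, and $\ka(\om,c(\om))>0$.
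\end{lemma}

\Proof Fix $M$ as in Lemma \ref{lem-4.2}. By compactness $\ka(\om,\pi_M(\ell))$ has a positive lower bound. Since $\ka$ is uniformly continuous on $S\times K_M$, there is an $\eta>0$ such that $\ka(\om,x)>0$ whenever $x\in K_M$ and $|x-\pi_M(x+\R\om)|<\eta$. Apply Lemma \ref{lem-3.1} with $K_0=K_M$ and $\pi=\pi_M$.\qed

\section{Integrals over $\R^3$}\label{sec-5}

\begin{lemma}\label{lem-5.1}
Let $m=3$. For every $C^1$ map $c:S\to K$,
\begin{equation}\label{5.1}
2J=\int_S\int_\R\big(r^2-ir\tr B(\om)-|B(\om)|\big)F(c(\om)+ir\om)\,dr\,d\om,
\end{equation}
where $|B|$ is the determinant of $B$.
\end{lemma}

\Proof Both sides are continuous in $c$ for the $C^1$ norm, so we may assume that $c$ is smooth. The form $\Omega=F\,dz_1\wedge dz_2\wedge dz_3$ is closed on the tube $K+i\R^3$. Since $K$ is convex and contains $0$, the maps
\[
\Phi_s(\om,r)=s\,c(\om)+ir\om,\qquad0\le s\le1,
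\]
take $S\times\R$ into the tube. Apply Stokes' theorem on $[0,1]\times S\times[-T,T]$. The terms at $r=\pm T$ vanish as $T\to\ff$, by (\ref{4.2}). Therefore $\int\Phi_0^*\Omega=\int\Phi_1^*\Omega$.

Let $(v_1,v_2,\om)$ be a positively oriented orthonormal frame. The Jacobian of $\Phi_s$ is
\[
\det\big(s\,dc(v_1)+irv_1,\ s\,dc(v_2)+irv_2,\ i\om\big)=i\,|sB+irI|.
\]
At $s=1$ it equals $-i(r^2-ir\tr B-|B|)$. At $s=0$ it equals $-ir^2$, and in polar coordinates $\int_S\int_\R r^2F(ir\om)\,dr\,d\om=2J$.\qed

\noindent{\bf Proof of Theorem \ref{theo-1.2} for $m=3$ }\ Take $c$ from Lemma \ref{lem-4.3}. The eigenvalues of $B(\om)$ are real with sum zero, say $\pm s(\om)$. So (\ref{5.1}) becomes
\begin{equation}\label{5.2}
2J=\int_S\Big(\ka(\om,c(\om))+s(\om)^2\int_\R F(c(\om)+ir\om)\,dr\Big)\,d\om.
\end{equation}
The first term is positive and the second is non-negative. This proves (\ref{4.3}).\qed

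\section{Integrals over $\R^2$}\label{sec-6}

In the plane we deform half-lines instead of lines. This produces an extra term, an integral over the region swept out by their endpoints.

\bigskip
\noindent{\bf Proof of Theorem \ref{theo-1.2} for $m=2$ }\ Write $\om=(\cos\theta,\sin\theta)$ and $\om^\perp=d\om/d\theta$. Take $c$ from Lemma \ref{lem-4.3} and regard it as a function of $\theta$. It has period $\pi$, and $\langle c',\om^\perp\rangle=B=0$.

Let $\Omega=F\,dz_1\wedge dz_2$ and $\Phi(s,r,\theta)=s\,c(\theta)+ir\om$, for $0\le s\le1$ and $r\ge0$. Then
\[
\Phi^*\Omega(\partial_r,\partial_\theta)=-rF(sc+ir\om),\qquad
\Phi^*\Omega(\partial_s,\partial_\theta)\big|_{r=0}=sF(sc)\det(c,c').
\]
As in Lemma \ref{lem-5.1}, Stokes' theorem gives
\begin{equation}\label{6.1}
J=\int_0^{2\pi}\!\!\int_0^\ff rF(c+ir\om)\,dr\,d\theta-\int_0^{2\pi}\!\!\int_0^1sF(sc)\det(c,c')\,ds\,d\theta.
\end{equation}
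Since $c$ has period $\pi$, the first integral equals $\frac12\int_0^{2\pi}\ka(\om,c)\,d\theta$, which is positive. By the degree formula the second equals $\int_KF(x)w(x)\,dx$, where $w(x)$ is the winding number about $x$ of the curve $c(\theta)$, $0\le\theta\le2\pi$. So it suffices to show that $w(x)\le0$ for every $x$ that is not on the curve.

Put $u(\theta)=\langle c-x,\om^\perp\rangle$. Then $u'=-\langle c-x,\om\rangle$, and
\[
c-x=-u'\om+u\,\om^\perp.
\]
Hence the zeros of $u$ are simple, and $w(x)$ is $1$ plus the winding number of the curve $(-u',u)$ about the origin. That curve crosses the horizontal axis at the zeros of $u$, always clockwise. If $u$ has $k$ zeros in $[0,2\pi)$, it follows that $w(x)=1-k/2$. Since $u(\theta+\pi)=-u(\theta)$, we have $k\ge2$. Thus $w(x)\le0$, and (\ref{4.3}) holds.\qed

\section{Proof of Theorem \ref{theo-1.1}}\label{sec-7}

Let $p$ be hyperbolic of degree $d$ on $\R^{m+1}$, where $m=2$ or $3$. Choose coordinates $x=(x_0,x')$ in which $e=(1,0)$.

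\begin{lemma}\label{lem-7.1}
If $\bb\ge(m-1)/2$ and $d\bb>m$, then $\bb$ is admissible for $p$.
\end{lemma}

\Proof Put $D=d\bb$. Let $\gamma_1,\dots,\gamma_d$ be independent gamma random variables of shape $\bb$. Put $T=\sum_j\gamma_j$ and $w_j=\gamma_j/T$. Then $T$ is gamma of shape $D$ and is independent of $(w_j)$. Define
\[
\chi(\xi)=E\exp\Big(-i\sum_jw_j\la_j(0,\xi)\Big),\qquad\xi\in\R^m.
\]
The $w_j$ are exchangeable, so $\chi$ does not depend on how the $\la_j$ are ordered. It is bounded and continuous, and $\chi(0)=1$. We show that it is positive definite.

For $u\in\R^m$, $P_u(z)=p(1-\langle u,z\rangle,z)$ is a real zero polynomial, and
\begin{align*}
P_u(i\xi)^{-\bb}&=\prod_j\big(1+i\la_j(0,\xi)-i\langle u,\xi\rangle\big)^{-\bb}\\
&=\frac1{\Gamma(D)}\int_0^\ff t^{D-1}e^{-t}e^{it\langle u,\xi\rangle}\chi(t\xi)\,dt.
\end{align*}
Insert this in (\ref{1.6}) and substitute $\zeta=t\xi$. By Theorem \ref{theo-1.2},
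\begin{equation}\label{7.1}
\int_{\R^m}e^{i\langle u,\zeta\rangle}k_\ep(\zeta)\chi(\zeta)\,d\zeta\ge0,\qquad u\in\R^m,
\end{equation}
where
\[
k_\ep(\zeta)=\int_0^\ff t^{D-m-1}e^{-t}e^{-\ep|\zeta|^2/t^2}\,dt.
\]
The function $k_\ep$ is integrable, and it is bounded and continuous because $D>m$. So (\ref{7.1}) shows that $k_\ep\chi$ is positive definite. As $\ep\to0$, $k_\ep\to\Gamma(D-m)>0$ pointwise. Hence $\chi$ is positive definite.

By Bochner's theorem there is a random vector $U$ with $Ee^{-i\langle\xi,U\rangle}=\chi(\xi)$. Take $U$ independent of $T$ and put $Y=T\,(1,U)$. For every $x\in\R^{m+1}$, $x_0+\langle x',U\rangle$ has the law of $\sum_jw_j\la_j(x)$. Therefore $\langle x,Y\rangle$ has the law of $\sum_j\gamma_j\la_j(x)$. Applying this to $x-e$, for $x\in\CC$, we get
\[
E\,e^{-\langle x-e,Y\rangle}=\prod_j\la_j(x)^{-\bb}=p(x)^{-\bb}.
\]
This is (\ref{1.2}) with $\mu_\bb(dy)=e^{\langle e,y\rangle}\Pr(Y\in dy)$.\qed

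One case of small degree is covered by neither this lemma nor Proposition \ref{prop-1.1}.

\begin{lemma}\label{lem-7.2}
Every $\bb\ge1/2$ is admissible for a hyperbolic cubic on $\R^3$.
\end{lemma}

\Proof By Proposition \ref{prop-1.2}, $p=|L|$ with $L$ a real symmetric $3\times3$ pencil and $L(e)=I$. The symmetric matrices $Q$ with $\tr(QL(x))=0$ for all $x$ form a space of dimension at least three. The determinant is an odd function on this space, so it vanishes at some $Q\ne0$. Since $\tr Q=0$, the eigenvalues of $Q$ are $q,-q,0$. After an orthogonal change of basis the only non-zero entries of $Q$ are $Q_{12}=Q_{21}$. Then $L_{12}\equiv0$, and
\[
p=L_{11}L_{22}\Big(L_{33}-\frac{L_{13}^2}{L_{11}}-\frac{L_{23}^2}{L_{22}}\Big).
\]
All three factors are positive on $\CC$. Hence
\[
p^{-\bb}=\frac1{\Gamma(\bb)}\int_0^\ff t^{\bb-1}e^{-tL_{33}}\prod_{j=1}^2L_{jj}^{-\bb}e^{tL_{j3}^2/L_{jj}}\,dt.
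\]
For $a>0$,
\[
a^{-1/2}e^{tb^2/a}=\frac1{\sqrt\pi}\int_\R e^{-as^2+2\sqrt t\,bs}\,ds,
\]
and $a^{-(\bb-1/2)}$ is the Laplace transform of a positive measure. So $p^{-\bb}$ is a positive mixture of exponentials of linear forms in $x$.\qed

\noindent{\bf Proof of Theorem \ref{theo-1.1} }\ Let $n=m+1$. Admissibility is preserved under limits, so we may assume that $\bb>(n-2)/2$.

For powers of a linear form every exponent is admissible. The remaining polynomials of degree at most two are covered by Proposition \ref{prop-1.1}, since $k\le n-1$. If $n=4$ and $d\ge3$, then $d\bb>3$ and Lemma \ref{lem-7.1} applies. If $n=3$ and $d\ge4$, then $d\bb>2$ and it applies again. The case $n=d=3$ is Lemma \ref{lem-7.2}.

Finally, by Proposition \ref{prop-1.1}, no $\bb<(n-2)/2$ is admissible for $x_1^2-x_2^2-\dots-x_n^2$.\qed

\section{Proofs of the corollaries}\label{sec-8}

\noindent{\bf Proof of Corollary \ref{cor-1.1} }\ The forward fundamental solution is a positive measure exactly when $1$ is admissible. We have $1\in\GG_n$ for $n\le2$, and also for $n=3,4$ by Theorem \ref{theo-1.1}. For $n\ge5$, Proposition \ref{prop-1.1} shows that $1$ is not admissible for the wave operator.\qed

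\noindent{\bf Proof of Corollary \ref{cor-1.2} }\ We may assume that $p$ is not constant and that $p(c)=1$. If $x$ is real and $t$ is not, one of the vectors $\pm i(tc+x)$ has components with positive real part. By homogeneity $p(tc+x)\ne0$. So $p$ is hyperbolic with respect to $c$.

Since $p$ has no zeros in $(0,\ff)^4$, this orthant lies in $\CC$, and so $\CC^*\subset\R^4_+$. By Theorem \ref{theo-1.1}, for small $x$,
\[
p(c-x)^{-\bb}=\int_{\R_+^4}e^{\langle x,y\rangle}e^{-\langle c,y\rangle}\,\mu_\bb(dy).
\]
Expanding $e^{\langle x,y\rangle}$ gives non-negative coefficients.\qed

\noindent{\bf Proof of Corollary \ref{cor-1.3} }\ We may assume that $P$ is not constant. Let $p$ be its homogenization. The points $(1,\al)$, $\al\in\R^3_+$, lie in $\CC$. Therefore every $(y_0,y')\in\CC^*$ has $y'\in\R^3_+$. By Theorem \ref{theo-1.1},
\[
P(\al)^{-\bb}=\int e^{-\langle\al,y'\rangle}e^{-y_0}\,\mu_\bb(dy).
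\]
Taking $\al=0$ shows that $e^{-y_0}\mu_\bb(dy)$ is a probability measure. Let $\theta$ have the law of $y'$ under this measure.\qed

\begin{remark}\label{rem-8.1}{\rm
Theorem \ref{theo-1.1} suggests that $\GG_n=[(n-2)/2,\ff)$ for all $n\ge3$. We have not proved this for any $n\ge5$. The difficulty appears in (\ref{5.2}). For a symmetric $2\times2$ matrix the single condition $\tr B=0$ fixes the sign of $|B|$, and that condition leads to a linear equation for $c$. For larger matrices it does not control the signs of all the remaining coefficients of the characteristic polynomial.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABG} M. F. Atiyah, R. Bott and L. G\aa rding, Lacunas for hyperbolic differential operators with constant coefficients I, {\em Acta Math.} 124 (1970), 109--189.

\bibitem{Br} P. Br\"and\'en, Obstructions to determinantal representability, {\em Adv. Math.} 226 (2011), 1202--1212.

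\bibitem{Ga} L. G\aa rding, An inequality for hyperbolic polynomials, {\em J. Math. Mech.} 8 (1959), 957--965.

\bibitem{HV} J. W. Helton and V. Vinnikov, Linear matrix inequality representation of sets, {\em Comm. Pure Appl. Math.} 60 (2007), 654--674.

\bibitem{KM} H. Kogan and M. B. Marcus, Permanental vectors, {\em Stochastic Process. Appl.} 122 (2012), 1226--1247.

\bibitem{KMS} K. Kozhasov, M. Micha\l ek and B. Sturmfels, Positivity certificates via integral representations, arXiv:1908.04191.

\bibitem{Ku} M. Kummer, A note on the hyperbolicity cone of the specialized V\'amos polynomial, {\em Acta Appl. Math.} 144 (2016), 11--15.

\bibitem{LLR} R. Langevin, G. Levitt and H. Rosenberg, H\'erissons et multih\'erissons, {\em Banach Center Publ.} 20 (1988), 245--253.

\bibitem{LPR} A. S. Lewis, P. A. Parrilo and M. V. Ramana, The Lax conjecture is true, {\em Proc. Amer. Math. Soc.} 133 (2005), 2495--2499.

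\bibitem{MM} Y. Martinez-Maure, Indice d'un h\'erisson: \'etude et applications, {\em Publ. Mat.} 44 (2000), 237--255.

\bibitem{MSUZ} M. Micha\l ek, B. Sturmfels, C. Uhler and P. Zwiernik, Exponential varieties, {\em Proc. London Math. Soc.} 112 (2016), 27--56.

\bibitem{Nu} W. Nuij, A note on hyperbolic polynomials, {\em Math. Scand.} 23 (1968), 69--72.

\bibitem{Ro} T. Royen, A note on the existence of the multivariate gamma distribution, arXiv:1606.04747.

\bibitem{SS} A. D. Scott and A. D. Sokal, Complete monotonicity for inverse powers of some combinatorially defined polynomials, {\em Acta Math.} 213 (2014), 323--392.

\bibitem{Wei} D. Wei, Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity, arXiv:2609.31592.

\bibitem{We} H. F. Weinberger, Invariant sets for weakly coupled parabolic and elliptic systems, {\em Rend. Mat.} 8 (1975), 295--310.

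\bibitem{Ya} M. Yamazato, Unimodality of infinitely divisible distribution functions of class $L$, {\em Ann. Probab.} 6 (1978), 523--531.

\end{thebibliography}

\end{document}
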